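\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\half}{\frac12}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Xt}{\widetilde{X}}
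\newcommand{\Yt}{\widetilde{Y}}
\newcommand{\st}{\widetilde{\sigma}}
\DeclareMathOperator{\Var}{Var}

\title[Exact strong rates for strict local martingales]{Exact strong rates for one-dimensional driftless strict local martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Euler scheme, Milstein scheme, strict local martingale, strong rate, lower bound}
\subjclass{65C30, 60H35, 60G44}

\begin{document}
\begin{abstract}
Let $\D X_t=\sigma(X_t)\D W_t$, where $\sigma$ is of order $x^{1+\gamma}$ at infinity for some $\gamma>0$, with local Lipschitz constant at most of order $(1+x)^\gamma$. We show that the Euler scheme with step~$h$, killed at the level $h^{-\alpha}$, has $L^1$ rate exactly
$\min\{\half,\frac1{2\gamma},\alpha,2\gamma\alpha,1+\frac1{2\gamma}-\alpha\}$ for every $\alpha>0$. Its smallest possible error is of order $h^{\min\{1/2,1/(2\gamma)\}}$, which answers a question of Jacquier. Clipping the scheme instead of killing it gives the order $\sqrt h$ for all~$\gamma$. Under a bound on $\sigma''$, a clipped Milstein scheme has error of order $h\log(1/h)$, no method using the same Brownian increments does better, and a graded grid removes the logarithm.
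\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A financial bubble is commonly modelled by a price which is a local martingale, but not a martingale, under the pricing measure~\cite{CH}. The basic example is the local volatility model $\D X_t=\sigma(X_t)\D W_t$. It is a strict local martingale exactly when $\int^\infty x\sigma(x)^{-2}\D x$ is finite~\cite{DS}, as happens in the CEV model $\sigma(x)=x^{1+\gamma}$ with $\gamma>0$. Such a process is delicate to simulate. The Euler iterates keep the mean that $X$ loses, so they cannot converge in $L^1$, and their absolute moments blow up~\cite{HJK}.

Many schemes have been designed for superlinear coefficients. The rates known for tamed, truncated and projected schemes~\cite{BIK,Mao,Sab} rely on coercivity or monotonicity conditions, in which the drift compensates for the growth of~$\sigma$. Here there is no drift. Schemes based on the Lamperti transform~\cite{Alf,CJM,HHX,NS} reach order one under parameter restrictions that supply enough moments, whereas here even $\sigma(X_T)$ fails to be square integrable. For the pricing problem, Song and Yang~\cite{SY} kill $X$ at a high level, while Ekstr\"om, L\"otstedt, von Sydow and Tysk~\cite{ELST} impose a Neumann condition there.

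The closest result is due to Jacquier~\cite[Theorem~2.10]{Jac}. For $\sigma$ of order $x^{1+\gamma}$, he kills the Euler scheme with step $h$ when it leaves $(0,h^{-\alpha})$, and bounds the $L^1$ error by a multiple of $h^{\theta\alpha}+\sqrt h$, up to a slowly varying factor. He assumes that $\alpha<\frac1{2\gamma}$, that $\sigma$ is $\Cc^3$ with $\sigma\sigma''$ bounded below, that $\sigma(X_T)$ has a moment of order greater than one, and that the truncation error decays with an exponent~$\theta$, which he computes for the CEV model. For $\gamma\ge1$ this gives every rate below $\frac1{2\gamma}$ in that model, and the exact rate is left open~\cite[Remark~3.2]{Jac}.

We keep only the growth of $\sigma$ and of its local Lipschitz constant, and go further in three directions.
\begin{enumerate}[(i)]
\item We determine the exact rate of the killed scheme for every $\alpha>0$. The best killing level gives an error of order $h^{\min\{1/2,1/(2\gamma)\}}$, with no logarithm, and $\alpha=\frac1{2\gamma}$ achieves it.
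\item The loss for $\gamma>1$ is caused by the killing. A clipped Euler scheme has error of order $\sqrt h$ for every $\gamma>0$.
\item With a bound on $\sigma''$, still weaker than the assumptions of~\cite{Jac}, we find the optimal error among all methods. On the uniform grid it is of order $h\log(1/h)$ and is attained by a clipped Milstein scheme. On a graded grid with $O(N)$ points the same scheme has error $O(1/N)$, which matches the general lower bound of Hefter, Herzwurm and M\"uller-Gronbach~\cite{HHM}.
\end{enumerate}

The upper bounds have two ingredients. One is a sharp tail estimate for the schemes, which uses the monotonicity argument of Loynes~\cite{Loy}. The other is a time-dependent distance, contracted on average by the flow, which discounts errors made at high levels long before maturity. Choosing a distance adapted to the dynamics is familiar from coupling theory~\cite{Ebe}, and we smooth it by a state-dependent form of the Yamada--Watanabe and local time arguments~\cite{GR,LeG}. The lower bound for arbitrary methods combines conditional variances~\cite{CC}, localisation~\cite{HHM} and resampling of the noise~\cite{MY}, applied here at every spatial scale. Clipping is a variant of the projections in~\cite{BIK,CJM}, and refining the grid near maturity is a device from discrete hedging~\cite{Gei}.

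Section~\ref{sec:setting} defines the schemes and states the results, Section~\ref{sec:CEV} specialises them to the CEV model, and Section~\ref{sec:proofs} contains the proofs. We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $\sigma$, $x_0$, $T$ and any fixed exponents, and $a\asymp b$ if $a\lesssim b\lesssim a$. The step $h$ is always taken small enough.

\section{Setting and main results}\label{sec:setting}
Fix $T>0$ and an $(\Ff_t)$-Brownian motion $W$, and consider
\begin{equation}\label{eq:sde}
\D X_t=\sigma(X_t)\D W_t,\qquad X_0=x_0>0.
\end{equation}
Fix $\gamma>0$ and put $g(x):=(1+x)^\gamma$. The following assumption is in force throughout.

\begin{assumption}\label{assu:A}
The function $\sigma:[0,\infty)\to[0,\infty)$ vanishes at $0$ and nowhere else, and there are $c_\sigma,C_\sigma>0$ such that
\begin{enumerate}[(i)]
\item $|\sigma(x)-\sigma(y)|\le C_\sigma g(x)(x-y)$ for $0\le y\le x$;
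\item $\sigma(x)\ge c_\sigma x^{1+\gamma}$ for $x\ge1$.
\end{enumerate}
\end{assumption}

In particular $\sigma(x)\le C_\sigma xg(x)$. Equation~\eqref{eq:sde} has a unique strong solution, which stays in $(0,\infty)$ and is a strict local martingale on every time interval~\cite{DS}. The next assumption is needed only for Theorem~\ref{thm:clip}(ii)--(iii).

\begin{assumption}\label{assu:B}
$\sigma\in\Cc^2((0,\infty))$ and $|\sigma\sigma''|\lesssim g^2$.
\end{assumption}

Both assumptions follow from~\cite[Assumptions~2.1 and~2.2]{Jac}.

\subsection{Truncation setup}
Let $h=T/N$. The level at which one Euler step is as large as the current state is
$$
K:=h^{-\frac1{2\gamma}},\qquad\text{so that}\qquad K^{-1-2\gamma}=\frac hK .
$$
The cost of killing at a level $R\ge2x_0$ is described by the decreasing function
$$
\Theta(R):=\frac1R\int_0^R\frac{\D x}{g(x)^2}\asymp
\begin{cases}
R^{-2\gamma},&\gamma<\half,\\
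R^{-1}\log(1+R),&\gamma=\half,\\
R^{-1},&\gamma>\half.
\end{cases}
$$

\subsection{Discretisation schemes}
Let $t_n=nh$ and $\Delta_n=W_{t_{n+1}}-W_{t_n}$. Set $\sigma=\sigma\sigma'=0$ on $(-\infty,0]$, and define the Euler and Milstein maps
$$
F_1(y,w,t):=y+\sigma(y)w,\qquad F_2(y,w,t):=y+\sigma(y)w+\half(\sigma\sigma')(y)(w^2-t).
$$

\begin{definition}[Killed scheme~\cite{Jac}]
Let $\Xb_0=x_0$, $\Xb_{n+1}=F_1(\Xb_n,\Delta_n,h)$ and $\nu_R:=\inf\{n:\Xb_n\ge R\}$. The scheme killed on leaving $(0,R)$ and its error are
$$
X^{h,R}_n:=\Xb_n^+\ind_{\{\nu_R>n\}},\qquad \Ee(h,R):=\EE\big[|X^{h,R}_N-X_T|\big].
$$
\end{definition}

\begin{definition}[Clipped schemes]\label{def:clip}
For $k\in\{1,2\}$ let $Y^{(k)}_0=x_0$ and
$$
Y^{(k)}_{n+1}:=\min\Big\{K,\ \max\Big\{\half Y_n^{(k)},\,F_k\big(Y^{(k)}_n,\Delta_n,h\big)\Big\}\Big\}.
$$
For the graded grid, let $T_i:=4^{-i^2}T$ and $N_i:=\lceil2^{-i^2}N\rceil$ for $i\ge0$, and $i^*:=\min\{i:N_i=1\}$. For $i<i^*$ divide $[T-T_i,T-T_{i+1}]$ into $N_i$ equal steps, and take $[T-T_{i^*},T]$ as the last step. For large $N$ there are at most $2N$ steps. We write $\widehat Y_N$ for the terminal value of the scheme with $k=2$ on this grid, where each step uses the level $K$ associated with its own length.
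\end{definition}

\subsection{Convergence results}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{assu:A} there are $m_1,m_2>0$ such that, for all $R\in[2x_0,\E^{1/h}]$,
$$
\mathcal B_{m_1}(h,R)\lesssim\Ee(h,R)\lesssim\mathcal B_{m_2}(h,R),
$$
where
$$
\mathcal B_m(h,R):=\sqrt h+h^{\frac1{2\gamma}}+\Theta(R)+\frac{hR/K}{\log^m(\E+R/K)}.
$$
The lower bound by the first three terms holds for all $R\ge2x_0$. In particular,
$$
\Ee(h,R)\asymp\sqrt h+h^{\frac1{2\gamma}}+\Theta(R)\qquad\text{for } 2x_0\le R\le\max\{h^{-1},h^{-\half}K\}.
$$
\end{theorem}

The four terms come, in order, from the discretisation, from jumps below zero, from the killing at~$R$, and from paths that are blowing up at time $T$ but have not yet reached~$R$. We do not identify the best power of the logarithm in the last term. It does not affect the following immediate consequences.

\begin{corollary}\label{cor:rate}
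Under Assumption~\ref{assu:A},
$$
\inf_{R\ge2x_0}\Ee(h,R)\asymp\Ee(h,K)\asymp h^{\min\{\half,\frac1{2\gamma}\}}.
$$
For every $\alpha>0$,
$$
\lim_{h\downarrow0}\frac{\log\Ee(h,h^{-\alpha})}{\log h}=\min\Big\{\half,\ \frac1{2\gamma},\ \alpha,\ 2\gamma\alpha,\ 1+\frac1{2\gamma}-\alpha\Big\},
$$
and $\Ee(h,h^{-\alpha})$ tends to zero if and only if $\alpha\le1+\frac1{2\gamma}$.
\end{corollary}

\begin{theorem}\label{thm:clip}
Let Assumption~\ref{assu:A} hold, and in (ii)--(iii) also Assumption~\ref{assu:B}. Then
\begin{enumerate}[(i)]
\item $\EE\big[|Y^{(1)}_N-X_T|\big]\asymp\sqrt h$;
\item with the infimum taken over all measurable $\psi:\RR^N\to\RR$,
$$
\EE\big[|Y^{(2)}_N-X_T|\big]\asymp\inf_\psi\EE\big[|\psi(W_{t_1},\dots,W_{t_N})-X_T|\big]\asymp h\log(1/h);
$$
\item $\EE\big[|\widehat Y_N-X_T|\big]\lesssim 1/N$.
\end{enumerate}
\end{theorem}

\begin{remark}\
\begin{itemize}
\item Suppose that $\sigma$ is $\Cc^3$ with $\sigma''\neq0$ on some open interval, as is automatic in the setting of~\cite{Jac}. By~\cite[Theorem~3]{HHM}, any function of the values of $W$ at $N$ arbitrary times then has $L^1$ error $\gtrsim1/N$. So (iii) is optimal.
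\item The two probabilistic hypotheses of~\cite{Jac} always hold. Lemmas~\ref{lem:tail} and~\ref{lem:u}(iii), with Theorem~\ref{thm:clip}(i), give $\PP(X_T>x)\asymp x^{-1-2\gamma}$ for $x\ge1$, hence \cite[Assumption~2.8]{Jac}. For fixed $R$, $X^{h,R}_N$ converges in probability to $X_T\ind_{\{\max_{[0,T]}X<R\}}$. Letting $h\downarrow0$ in Theorem~\ref{thm:main} gives $\EE[X_T\ind_{\{\max_{[0,T]}X\ge R\}}]\asymp\Theta(R)$. Thus \cite[Assumption~2.4]{Jac} holds with $\theta=\min\{1,2\gamma\}$ and with no larger exponent.
\end{itemize}
\end{remark}

\section{Application: the CEV model}\label{sec:CEV}
The coefficient $\sigma(x)=x^{1+\gamma}$ satisfies Assumptions~\ref{assu:A} and~\ref{assu:B} for every $\gamma>0$, since $\sigma'(x)=(1+\gamma)x^\gamma$ and $(\sigma\sigma'')(x)=\gamma(1+\gamma)x^{2\gamma}$. The table compares Theorem~\ref{thm:main} with \cite[Proposition~3.1]{Jac}. Its last column lists all $\alpha$ for which $R=h^{-\alpha}$ attains the best order.

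\begin{center}\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{cccc}
\hline
$\gamma$ & upper bound in~\cite{Jac} & order of $\inf_R\Ee(h,R)$ & optimal $\alpha$\\
\hline
$(0,\half)$ & $\sqrt h$ & $\sqrt h$ & $[\frac1{4\gamma},\half+\frac1{2\gamma}]$\\
$\half$ & $\sqrt h\log(1/h)$ & $\sqrt h$ & $(\half,\frac32]$\\
$(\half,1)$ & $\sqrt h$ & $\sqrt h$ & $[\half,\half+\frac1{2\gamma}]$\\
$[1,\infty)$ & $h^a$ for $a<\frac1{2\gamma}$ & $h^{1/(2\gamma)}$ & $[\frac1{2\gamma},1]$\\
\hline
\end{tabular}
\end{center}

\smallskip
In every row the three schemes of Definition~\ref{def:clip} have errors of exact orders $\sqrt h$, $h\log(1/h)$ and $1/N$. This includes the inverse three-dimensional Bessel process, which is the case $\gamma=1$. All upper bounds carry over to Lipschitz payoffs such as European Calls.

\section{Proofs}\label{sec:proofs}
Throughout, $k\in\{1,2\}$, and Assumption~\ref{assu:B} holds when $k=2$. Put $\delta(y):=\sqrt h\,g(y)$, so that $\delta\lesssim1$ on $[0,2K]$ and $\delta\gtrsim1$ on $[K/2,\infty)$. The map $z\mapsto F_k(z,w,t)-z$ vanishes at~$0$, and its Lipschitz constant on $[0,y]$ is at most
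\begin{equation}\label{eq:lip}
C_F\big(g(y)|w|+g(y)^2(w^2+t)\big).
\end{equation}
Hence the centred variable $D:=F_k(y,\Delta_n,h)-y$ satisfies
\begin{equation}\label{eq:D}
\|D\|_{L^m}\lesssim y\delta(y)\qquad\text{for }y\in[0,K],\ m\ge1.
\end{equation}
A standard Gaussian $\xi$ satisfies $\EE[\xi-a\mid\xi\ge a]\le1$ for $a\ge0$. So there is $C_o\ge1$ such that, for $0<y<r\le K$,
\begin{equation}\label{eq:over}
\EE\big[\Xb_{n+1}\mid \Xb_n=y,\ \Xb_{n+1}\ge r\big]\le r+\sigma(y)\sqrt h\le C_or.
\end{equation}
By Markov's inequality, for $\Xb_0<r\le K$,
\begin{equation}\label{eq:over2}
\PP(\nu_r=n,\ \Xb_n\le2C_or)\ge\half\PP(\nu_r=n).
\end{equation}

\subsection{Preliminaries}
We first bound the tails of the schemes, uniformly in time and up to the level~$K$.

\begin{lemma}\label{lem:tail}
Let $Y$ be one of $\Xb^+$, $Y^{(1)}$, $Y^{(2)}$, started from $y_0\in[0,K]$. Uniformly in $y_0$, $n\ge0$ and $r\in(0,K]$,
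$$
\PP(Y_n\ge r)\lesssim\Big(\frac{1+y_0}r\Big)^{1+2\gamma}.
$$
\end{lemma}

\begin{proof}
Write $Y_{n+1}=\Psi(Y_n,\Delta_n)$, with state space $[0,\infty)$ for $\Xb^+$ and $[0,K]$ otherwise. In each case $\Psi(z,w)$ is the projection of $F_k(z,w,h)$ on an interval which contains $z$, and which contains $[z/2,3z/2]$ if $z\le K/2$. Define
$$
U_0=y_0,\qquad U_{n+1}=y_0\vee\max_{0\le z\le U_n}\Psi(z,\Delta_n),
$$
and let $P$ be the transition operator of $U$. Then $Y_n\le U_n$. The update is non-decreasing in $U_n$ and $U_1\ge U_0$, so the law of $U_n$ increases stochastically with~$n$. Thus, for bounded non-decreasing~$f$ and $j\ge1$,
\begin{equation}\label{eq:loynes}
\EE\big[(P^jf-f)(U_n)\big]\ge0.
\end{equation}
Let $a:=1+y_0$ and let $\kappa\in(0,\half]$ be a small constant, fixed in Step~1. We may assume $8a\le\kappa K$, since otherwise the claim is trivial.

\emph{Step 1.} For $8a\le r\le\kappa K$ define $f$ by $f(0)=0$ and
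$$
f'(x)=\min\{1,(x/a-1)^+\}\,\big(1-(x/r)^{2\gamma}\big)^+ .
$$
We claim that, for every state $y$,
\begin{equation}\label{eq:drift}
Pf(y)-f(y)\le Cha^{1+2\gamma}-chr^{1+2\gamma}\ind_{[r/2,r]}(y).
\end{equation}
This is clear for $y>r$, where $f$ is maximal. Let $y\le r$, so that $\delta(y)\le(2\kappa)^\gamma$. Choose $c_0>0$ with $C_F(c_0+2c_0^2)\le\half$, take $\kappa$ with $2(2\kappa)^\gamma\le c_0$, and let $G:=\{g(y)|\Delta_n|\le c_0\}$.

By~\eqref{eq:lip}, on $G$ the map $F_k(\cdot,\Delta_n,h)$ is increasing on $[0,y]$ and agrees there with $\Psi(\cdot,\Delta_n)$, and $|D|\le y/2$. Off $G$, both $|D|$ and $|\max_{z\le y}\Psi(z,\Delta_n)-y|$ are $\lesssim y(g(y)|\Delta_n|)^4$. Since $f$ is $1$-Lipschitz, $f(y_0)=0$ and $\EE[D]=0$,
\begin{equation}\label{eq:drift2}
Pf(y)-f(y)\le\EE\big[\big(f(y+D)-f(y)-f'(y)D\big)\ind_G\big]+Cy\delta(y)^4 .
\end{equation}
If $y<4a$, the bounds $f''\le1/a$ and~\eqref{eq:D} give~\eqref{eq:drift}. If $4a\le y\le r$, then $f$ is concave on $[y/2,\infty)$ and $f''\le-cy^{2\gamma-1}r^{-2\gamma}$ on $[y/2,y]$. For small $\kappa$ we have $D\le-\half\sigma(y)\sqrt h$ on the event $\{-2\sqrt h\le\Delta_n\le-\sqrt h\}\subset G$. So the right side of~\eqref{eq:drift2} is at most $hy^{1+4\gamma}(Ch-cr^{-2\gamma})$. As $hr^{2\gamma}\le\kappa^{2\gamma}$, a small $\kappa$ gives~\eqref{eq:drift}. Now~\eqref{eq:loynes} yields
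\begin{equation}\label{eq:dyadic}
\PP(r/2\le U_n\le r)\lesssim(a/r)^{1+2\gamma}\qquad\text{for }8a\le r\le\kappa K.
\end{equation}

\emph{Step 2.} Take $r=\kappa K$. There are $j\ge1$ and $q>0$, independent of $h$ and $y_0$, such that from any state the chain $U$ lies in $[0,r/2]$ after $j$ steps with probability at least~$q$. For $\Xb^+$, one step with $\Delta_n\le-C\sqrt h$ suffices, as then $\Psi(z,\Delta_n)\le z\ind_{\{z\le r/2\}}$ for all~$z$. For the clipped schemes, if $\Delta_n/\sqrt h$ is in a small fixed neighbourhood of $-1$, then $F_k(z,\Delta_n,h)\le z-\half\sigma(z)\sqrt h$ for all $z\le K$. Hence $U_{n+1}\le\max\{r/2,U_n-cK\}$, and a bounded number of such steps suffices.

By~\eqref{eq:drift}, $P^jf-f\le Cjha^{1+2\gamma}$ everywhere. On $[r,\infty)$ we have $P^jf-f\le-q(f(r)-f(r/2))\le-cK$. Thus~\eqref{eq:loynes} gives $\PP(U_n\ge\kappa K)\lesssim a^{1+2\gamma}h/K=(a/K)^{1+2\gamma}$. Adding~\eqref{eq:dyadic} over dyadic levels proves the lemma.
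\end{proof}

Next we construct the distance $|\Phi(t,x)-\Phi(t,y)|$ in which errors at time $t$ are measured. Let
$$
s(x):=\int_x^\infty\frac{2y}{\sigma(y)^2}\D y .
$$

\begin{lemma}\label{lem:Phi}
There are $\eta\in(0,\frac14]$ and $\Phi\in\Cc^{1,2}([0,T]\times[0,\infty))$, with $\Phi(t,0)=0$ and $\Phi(T,x)=x$, such that:
\begin{enumerate}[(i)]
\item $\phi:=\partial_x\Phi$ is non-decreasing in $t$ and non-increasing in $x$, and
$$
\phi(t,x)\asymp\big(1+(T-t)g(x)^2\big)^{-1-\eta},\qquad x|\partial_x\phi(t,x)|\lesssim\phi(t,x);
$$
\item $A:=\partial_t\Phi+\half\sigma^2\partial_{xx}\Phi$ is non-increasing in $x$, and $A(t,0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $s$ decreases from $\infty$ to $0$. Define $x_-$ by $s(x_-)=T$. On $[x_-,\infty)$ we have $s\asymp g^{-2}$ and $x|s'(x)|\le Bs(x)$ for some $B\ge2$. Let $\eta:=1/(2B)$ and
$$
G(z):=c\int_0^zv^\eta\big((1-2v)^+\big)^2\D v,
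$$
with $c$ such that $G=1$ on $[\half,\infty]$. Then $G(z)\asymp(z\wedge1)^{1+\eta}$, $zG'(z)\lesssim G(z)$ and $zG''(z)\le\eta G'(z)$. With $z:=s(x)/(T-t)$, define $\phi(t,x):=G(z)$ and $\Phi(t,x):=\int_0^x\phi(t,y)\D y$.

We have $\phi=1$ for $x\le x_-$ and in a neighbourhood of $\{t=T\}$. The regularity of $\Phi$, claim~(i) and $A(t,0)=0$ follow. Since $\half\sigma^2\partial_x\phi=-xG'(z)/(T-t)$, for $x\ge x_-$ and $t<T$ we have
$$
(T-t)\,\partial_xA=(z-1)G'(z)+\frac{x|s'(x)|}{s(x)}zG''(z)\le\Big(z-\half\Big)G'(z)\le0 .\qedhere
$$
\end{proof}

In particular $\phi\le1$, and for $x\le K$,
\begin{equation}\label{eq:sumphi}
\sum_{n<N}\phi(t_{n+1},x)\lesssim\sum_{i\ge0}\big(1+i\delta(x)^2\big)^{-1-\eta}\lesssim\delta(x)^{-2}.
\end{equation}

\begin{lemma}\label{lem:u}
Let $u(\tau,x):=\EE_x[X_\tau]$ for $\tau\in[0,T]$, where the subscript is the starting point.
\begin{enumerate}[(i)]
\item $0\le u(\tau,x)-u(\tau,y)\le\Phi(T-\tau,x)-\Phi(T-\tau,y)$ for $0<y\le x$.
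\item $u(\cdot,x)$ is strictly decreasing for $x>0$, and $u(\tau,x)\gtrsim x\wedge\tau^{-1/(2\gamma)}$ for $x\ge1$.
\item For $t\in[T/2,T]$, the density of $X_t$ at $x\ge1$ is $\gtrsim x^{-2-2\gamma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The solutions $X^x,X^y$ started from $x,y$ at time $T-\tau$ stay ordered, by pathwise uniqueness. By Lemma~\ref{lem:Phi}(ii), $\Phi(t,X^x_t)-\Phi(t,X^y_t)$ is a non-negative local supermartingale.

(ii) Strictness of the local martingale means $u(\tau,x)<x$ for all $\tau,x>0$, and the Markov property gives the first claim. By Doob's inequality for the stopped process, there is $c_1>0$ such that $\PP_x(X_\tau\ge x/2)\ge\half$ whenever $x\ge1$ and $\tau x^{2\gamma}\le c_1$. If $\tau\le c_1$, apply this at the point $x\wedge(c_1/\tau)^{1/(2\gamma)}$ and use monotonicity in~$x$. Otherwise use $u(\tau,x)\ge u(T,1)>0$.

(iii) With respect to the speed measure $2\sigma(x)^{-2}\D x$, the process has a positive, continuous and symmetric transition density $p_t(x,y)$ \cite[Section~4.11]{IM}. By the Green function formula, the mean time to reach a level $b$ from above is at most $s(b)$. With the maximal inequality this gives, for $x\ge1$ and $t\in[T/4,T]$,
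$$
\PP_x\big(X_t\notin[b^{-2},b^2]\big)\le\frac{4s(b)}T+\frac1b+\PP_1\Big(\min_{[0,T]}X<b^{-2}\Big).
$$
This is at most $\half$ for a large~$b$. For $t\in[T/2,T]$ we conclude that
$p_t(x_0,x)=\EE_x[p_{T/4}(X_{t-T/4},x_0)]\ge\half\min_{[b^{-2},b^2]}p_{T/4}(\cdot,x_0)>0$.
\end{proof}

We now smooth the distance near the diagonal. Let $\omega$ be a continuous probability density on $\RR$ supported in $[0,1]$. Put $\eps(y):=y\delta(y)^k$, $y_\lambda:=y+\lambda\eps(y)$ and
$$
V^\pm(t,x,y):=\int_0^1\big(\Phi(t,x)-\Phi(t,y_\lambda)\big)^\pm\omega(\lambda)\D\lambda .
$$
The function $V^-$ is non-decreasing in $y$ and dominates $(\Phi(t,y)-\Phi(t,x))^+$. For $0<y\le2K$ we have $0\le\eps'(y)\lesssim\eps(y)/y\lesssim1$ and $|\eps''(y)|\lesssim\eps(y)/y^2$. Hence
\begin{equation}\label{eq:Vprop}
|\partial_yV^\pm|\lesssim\phi(t,y),\qquad
\big|V^++V^--|\Phi(t,x)-\Phi(t,y)|\big|\le\phi(t,y)\eps(y).
\end{equation}
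Given an $\Ff_{t_n}$-measurable $y\in(0,K]$, let $(Z_t)_{t\ge t_n}$ be the martingale $F_k(y,W_t-W_{t_n},t-t_n)$, stopped at its exit time $\rho_n$ from $(y/2,2y)$. For $y=0$ put $Z=0$ and $\rho_n=\infty$. Write $\EE_n,\PP_n$ for conditioning on $\Ff_{t_n}$. By~\eqref{eq:D} and Doob's inequality,
\begin{equation}\label{eq:rho}
\PP_n(\rho_n\le t_{n+1})\lesssim\delta(y)^m\qquad\text{for every }m\ge1.
\end{equation}

\begin{lemma}\label{lem:onestep}
With $b_n(y):=\phi(t_{n+1},y)\,y\,\delta(y)^{k+2}$,
$$
\EE_n\big[V^\pm(t_{n+1},X_{t_{n+1}},Z_{t_{n+1}})\big]\le V^\pm(t_n,X_{t_n},y)+Cb_n(y).
$$
\end{lemma}

\begin{proof}
For $y=0$ we have $V^-=0$ and $V^+=\Phi$, and the claim follows from $A\le0$.

\emph{Step 1.} Let $x>0$, $0<y\le2K$ and $a\in\RR$, and set
$\Ll:=\partial_t+\half\sigma(x)^2\partial_{xx}+a\sigma(x)\partial_{xy}+\half a^2\partial_{yy}$. We claim that
\begin{equation}\label{eq:gen}
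\Ll V^\pm(t,x,y)\le C\frac{\phi(t,y)}{\eps(y)}Q^2,\qquad Q:=|a-\sigma(y)|+g(y)\eps(y).
\end{equation}
Put $H_\lambda:=\Phi(t,x)-\Phi(t,y_\lambda)$, $v:=(x-y)/\eps(y)$ and $a_\lambda:=(1+\lambda\eps'(y))a$. Then $H_\lambda$ has the sign of $v-\lambda$. At $\lambda=v$ it vanishes, and its gradient in $(x,y)$ equals $\phi(t,x)(1,-1-v\eps'(y))=\phi(t,x)\eps(y)\nabla v$. Differentiating twice under the integral shows that $V^\pm$ is $\Cc^{1,2}$, with
$$
\Ll V^\pm=\pm\int_{\{\pm(v-\lambda)>0\}}\Ll H_\lambda\,\omega(\lambda)\D\lambda+\omega(v)\frac{\phi(t,x)}{2\eps(y)}\big(\sigma(x)-a_v\big)^2,
$$
where
$$
\Ll H_\lambda=A(t,x)-A(t,y_\lambda)-\half\partial_x\phi(t,y_\lambda)\big(a_\lambda^2-\sigma(y_\lambda)^2\big)-\frac\lambda2\eps''(y)\phi(t,y_\lambda)a^2 .
$$
The difference $A(t,x)-A(t,y_\lambda)$ contributes a non-positive amount to $\Ll V^\pm$, by Lemma~\ref{lem:Phi}(ii). For $\lambda\in[0,1]$ we have $y\le y_\lambda\lesssim y$, so Assumption~\ref{assu:A}(i) gives
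$$
|a_\lambda-\sigma(y_\lambda)|\lesssim Q,\qquad |a|+|a_\lambda|+\sigma(y_\lambda)\lesssim Qy/\eps(y).
$$
Also $\omega(v)\ne0$ only if $x=y_v$ with $v\in[0,1]$. Together with Lemma~\ref{lem:Phi}(i) and the bound on $\eps''$, this proves~\eqref{eq:gen}.

\emph{Step 2.} Return to $y\in(0,K]$ and write $\D Z_t=\beta_t\D W_t$. We claim that, for $t\in[t_n,t_{n+1}]$,
\begin{equation}\label{eq:cons}
\EE_n\big[(\beta_t-\sigma(Z_t))^2\big]\lesssim g(y)^2\eps(y)^2 .
\end{equation}
On $\{t\ge\rho_n\}$ we have $\beta_t=0$ and $\sigma(Z_t)\lesssim yg(y)$, and we use~\eqref{eq:rho} with $m=2k$. On $\{t<\rho_n\}$ we use $\EE_n[(Z_t-y)^4]\lesssim\sigma(y)^4h^2$. For $k=1$ the claim follows from $|\beta_t-\sigma(Z_t)|\lesssim g(y)|Z_t-y|$. For $k=2$,
$$
\sigma(Z_t)-\beta_t=\big[\sigma(Z_t)-\sigma(y)-\sigma'(y)(Z_t-y)\big]+\half\sigma(y)\sigma'(y)^2\big((W_t-W_{t_n})^2-(t-t_n)\big).
$$
The square bracket is $\lesssim g(y)^2(Z_t-y)^2/\sigma(y)$ in absolute value. Indeed, if $C_\sigma g(2y)|Z_t-y|\le\sigma(y)/2$, then $\sigma\ge\sigma(y)/2$ between $y$ and $Z_t$, and Taylor's formula and Assumption~\ref{assu:B} apply. Otherwise the Lipschitz bound $2C_\sigma g(2y)|Z_t-y|$ is enough. Both terms therefore have conditional $L^2$ norm $\lesssim h\sigma(y)g(y)^2\lesssim g(y)\eps(y)$, which proves~\eqref{eq:cons}.

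Finally, $\phi(t,\cdot)$, $g$ and $\eps$ vary by bounded factors on $[y/2,2y]$. Apply It\^o's formula to the non-negative process $V^\pm(t,X_t,Z_t)$, localise, and use Fatou's lemma. By~\eqref{eq:gen} and~\eqref{eq:cons}, the expected increase is $\lesssim h\phi(t_{n+1},y)g(y)^2\eps(y)=b_n(y)$.
\end{proof}

\begin{proposition}\label{prop:upper}
Uniformly in the common starting point in $(0,\frac32x_0]$, in $n\le N$ and in $R\in[2x_0,\infty]$:
\begin{enumerate}[(i)]
\item $\EE[|Y^{(1)}_n-X_{t_n}|]\lesssim\sqrt h$ and $\EE[|Y^{(2)}_n-X_{t_n}|]\lesssim h\log(1/h)$;
\item $\EE[|X^{h,R}_n\wedge K-X_{t_n}|]\lesssim\sqrt h+\Theta(R\wedge K)$;
\item $\EE\big[\big(\Phi(t_\nu,\Xb_\nu^+\wedge K)-\Phi(t_\nu,X_{t_\nu})\big)^+\big]\lesssim\sqrt h$ for every $(\Ff_{t_n})$-stopping time $\nu\le N$.
\end{enumerate}
\end{proposition}

\begin{proof}
We treat $n=N$. For smaller $n$, start the same argument at time $T-t_n$. Let $Y$ be $Y^{(k)}$, or $X^{h,R}\wedge K$ with $k=1$. Put $V_n^\pm:=V^\pm(t_n,X_{t_n},Y_n)$. In step $n$ we use the process $Z$ started from $y=Y_n$, and abbreviate $Z_{t_{n+1}}$ to~$Z$.

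\emph{Step 1.} Split according to $Y_n<1$ or $Y_n\in[r,2r)$, with $r$ dyadic in $[1,K]$. Lemma~\ref{lem:tail} and~\eqref{eq:sumphi} give
\begin{equation}\label{eq:total}
\eps(Y_0)+\EE[\eps(Y_N)]+\sum_{n<N}\EE[b_n(Y_n)]\lesssim h^{\frac k2}\sum_r r^{(k-2)\gamma}\lesssim
\begin{cases}\sqrt h,&k=1,\\ h\log(1/h),&k=2.\end{cases}
\end{equation}

\emph{Step 2.} Let $S_n:=\{\rho_n\le t_{n+1}\}\cup\{y>K/2\}$. By~\eqref{eq:rho}, $\PP_n(S_n)\lesssim\delta(y)^m$ for every~$m$. For the clipped schemes, $Y_{n+1}$ and $Z$ are at least $y/2$, and $|Y_{n+1}-Z|\le(y+|D|)\ind_{S_n}$. By~\eqref{eq:Vprop} and the Cauchy--Schwarz inequality, replacing $Z$ by $Y_{n+1}$ in Lemma~\ref{lem:onestep} costs at most $Cb_n(y)$. Therefore
\begin{equation}\label{eq:super}
\EE_n[V_{n+1}^\pm]\le V_n^\pm+Cb_n(Y_n).
\end{equation}
Summing, and using \eqref{eq:Vprop} and~\eqref{eq:total}, proves~(i).

For $Y=X^{h,R}\wedge K$ we still have $(Y_{n+1}-Z)^+\le(y+|D|)\ind_{S_n}$. Since $V^-$ is non-decreasing in its last argument, \eqref{eq:super} remains true for $V^-$. Optional stopping with $R=\infty$ proves~(iii).

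\emph{Step 3.} Let $Y=X^{h,R}\wedge K$, $r:=R\wedge K$ and $J_n:=\{Y_{n+1}\ne Z\}$. Both $Y_{n+1}$ and $Z$ lie in $[0,2r]$, and $\Phi(t,2r)\le2\Phi(t,r)$. By~\eqref{eq:Vprop}, inequality~\eqref{eq:super} holds for $V^+$ with the extra term $C\Phi(t_{n+1},r)\PP_n(J_n)$. We claim that
\begin{equation}\label{eq:window}
\sum_{n=N-l}^{N-1}\PP(J_n)\lesssim\frac{lh}r+r^{-1-2\gamma}\qquad\text{for } 0\le l\le N.
\end{equation}
By Lemma~\ref{lem:tail} and~\eqref{eq:rho} with $m\gamma>1+2\gamma$, we have $\PP(\rho_n\le t_{n+1})\lesssim h/K$. If $R>K$, the event $J_n\cap\{\rho_n>t_{n+1}\}$ forces $\Xb_n\vee\Xb_{n+1}\ge K$, which also has probability $\lesssim h/K$.

If $R\le K$, that event forces $\nu_R=n+1$. Let $j:=\lfloor cR^{-2\gamma}/h\rfloor$ with $c$ small. By Doob's inequality for the stopped chain, the Euler scheme started in $[R,2C_oR]$ stays within $R/2$ of its starting point for $j$ steps with probability at least~$\half$. By~\eqref{eq:over2} and Lemma~\ref{lem:tail},
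$$
\PP(n-j\le\nu_R\le n)\le4\PP(\Xb_n\ge R/2)\lesssim R^{-1-2\gamma}.
$$
Covering $l$ indices takes at most $1+lhR^{2\gamma}/c$ such windows, which proves~\eqref{eq:window}.

For fixed $x\le r$, the sequence $\phi(t_{n+1},x)$ is non-decreasing with values in $[0,1]$. It is thus an average of indicators of sets $\{N-l,\dots,N-1\}$. So \eqref{eq:window} and~\eqref{eq:sumphi} give
$$
\sum_{n<N}\phi(t_{n+1},x)\PP(J_n)\lesssim\frac{h}{r\delta(x)^2}+r^{-1-2\gamma}\lesssim\frac1{rg(x)^2}.
$$
Integrating over $x\in[0,r]$ bounds the sum of the expected extra terms by $C\Theta(r)$. This proves~(ii).
\end{proof}

For the lower bounds we localise and use two known facts.

\begin{lemma}\label{lem:ell}
Let $\st:\RR\to[1/M,M]$ be $M$-Lipschitz and, if $k=2$, of class $\Cc^2$ with $|\st''|\le M$. Let $\Xt$ be the solution with coefficient $\st$ started from~$x$. Let $\Yt$ be the unmodified Euler ($k=1$) or Milstein ($k=2$) scheme for $\st$ started from~$y$. With $C$ depending only on $M$ and~$T$:
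\begin{enumerate}[(i)]
\item for $0<t\le T$, the density of $\Xt_t$ at $z$ lies between $C^{-1}t^{-1/2}\E^{-C(z-x)^2/t}$ and $Ct^{-1/2}\E^{-(z-x)^2/(Ct)}$. For $k=1$ the same holds for $\Yt_n$, with $t=t_n$ and $y$ in place of~$x$;
\item $\|\Xt_{t_n}-\Yt_n\|_{L^4}^2\le C\big((x-y)^2+t_nh^k\big)$ for $t_n\le T$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the scheme, (i) is \cite[Theorem~2.1]{LM}, and the bounds pass to the diffusion as $h\downarrow0$. For~(ii), the continuous interpolation of the scheme satisfies $\D\Yt_t=\beta_t\D W_t$ with $\|\beta_t-\st(\Yt_t)\|_{L^4}\le Ch^{k/2}$, by Taylor's formula. The Burkholder--Davis--Gundy and Gronwall inequalities conclude.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The lower bound rests on two lemmas. The first identifies the discretisation error.

\begin{lemma}\label{lem:sqrt}
$\EE[|Y^{(1)}_N-X_T|]\gtrsim\sqrt h$, and $\Ee(h,R)\gtrsim\sqrt h$ uniformly in $R\ge2x_0$.
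\end{lemma}

\begin{proof}
Choose $x_*>0$ at which $\sigma$ has a non-zero derivative. Let $\st$ equal $\sigma$ on $J:=[\frac34x_*,\frac54x_*]$, extended continuously by constants. For small $\ell>0$ put $I:=[x_*-\ell,x_*+\ell]$ and $L:=\lceil\ell^2/h\rceil$. Until $\ell$ is fixed, constants do not depend on it, although the threshold for $h$ may.

Start $\Xt,\Yt$ from $x,y\in I$, and let $e:=\Xt_{t_L}-\Yt_L$. By It\^o's isometry,
$$
\EE[e^2]\ge(x-y)^2+h^2\sum_{n<L}\EE[v_h(\Xt_{t_n})],\qquad v_h(z):=\frac1{h^2}\int_0^h\Var_z\big(\st(\Xt_t)\big)\D t .
$$
At points of differentiability, $v_h\to\half(\st\st')^2$ as $h\downarrow0$. Moreover $\int_I(\sigma')^2\ge(\int_I\sigma')^2/(2\ell)\gtrsim\ell$, so $\int_Iv_h\gtrsim\ell$ by Fatou's lemma. By Lemma~\ref{lem:ell}(i), the density of $\Xt_t$ on $I$ is $\gtrsim1/\ell$ for $t\in[\ell^2/2,\ell^2]$. Hence $\EE[e^2]\gtrsim(x-y)^2+\ell^2h$.

Lemma~\ref{lem:ell}(ii) and the Paley--Zygmund inequality now give $\PP(|e|\ge c\ell\sqrt h)\ge c_1>0$. By Doob's inequality, $\Xt$ or $\Yt$ leaves $J$ by time $t_L$ with probability $\lesssim\ell^2$. Fix $\ell$ so that this probability is at most $c_1/2$.

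Let $Y$ be $Y^{(1)}$, or $X^{h,R}$ with $R\ge R_0$ for a large constant $R_0$. Started in $I$, the pair $(X,Y)$ agrees with $(\Xt,\Yt)$ as long as both $\Xt$ and $\Yt$ stay in~$J$. So it suffices to show that $\PP(X_{t_{N-L}}\in I,\,Y_{N-L}\in I)\gtrsim1$. Since $t_{N-L}\to T-\ell^2$, we have $\PP(|X_{t_{N-L}}-x_*|<\ell/2)\gtrsim1$. By Proposition~\ref{prop:upper}(i)--(ii), $\PP(|Y_{N-L}\wedge K-X_{t_{N-L}}|\ge\ell/2)$ is as small as we wish for large $R_0$ and small~$h$, and the claim follows. Finally, for $R<R_0$ we have $\Ee(h,R)\ge\EE[(X_T-R_0)^+]>0$.
\end{proof}

The second lemma turns the martingale defect into a lower bound on first passage at each single step.

\begin{lemma}\label{lem:pass}
There is $r_0\ge1$ such that $\PP(\nu_r=n)\gtrsim h/r$ for $r_0\le r\le K$ and $N/2\le n\le N$.
\end{lemma}

\begin{proof}
Let $J:=[\half x_0,\frac32x_0]$ and $I:=[x_0-\ell,x_0+\ell]$, with $\ell<x_0/4$ and $\ell^2<T/8$. For $t_j\in[\ell^2,2\ell^2]$, consider the density of $\Xb_j$ on the event that $\Xb_0,\dots,\Xb_j\in J$. Apply Lemma~\ref{lem:ell}(i) to an extension of $\sigma|_J$, and use the Markov property at the first exit from~$J$. On $I$ this density is at least
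$c/\ell-\sup_{t\le2\ell^2}Ct^{-1/2}\E^{-c/t}$. Fix $\ell$ so that this is at least~$1$. Then, for $r\ge2x_0$,
$$
\PP(\nu_r=n)\ge\int_I\PP_y(\nu_r=n-j)\D y .
$$
Averaging over $j$ gives indices $0\le n_1<n_2\le N$, with $t_{n_2}-t_{n_1}\ge\ell^2/2$, such that
\begin{equation}\label{eq:avg}
\PP(\nu_r=n)\gtrsim h\int_I\PP_y(n_1<\nu_r\le n_2)\D y .
\end{equation}
The chain $\Xb$ is a martingale which is frozen once it is non-positive. So $\Xb_i^-\ind_{\{\nu_r>i\}}$ is non-decreasing in~$i$. By~\eqref{eq:over}, optional stopping and Proposition~\ref{prop:upper}(ii),
\begin{align*}
C_or\,\PP_y(n_1<\nu_r\le n_2)&\ge\EE_y\big[\Xb_{n_1}\ind_{\{\nu_r>n_1\}}\big]-\EE_y\big[\Xb_{n_2}\ind_{\{\nu_r>n_2\}}\big]\\
&\ge\EE_y\big[X^{h,r}_{n_1}\big]-\EE_y\big[X^{h,r}_{n_2}\big]\\
&\ge u(t_{n_1},y)-u(t_{n_2},y)-C\big(\sqrt h+\Theta(r)\big).
\end{align*}
The function $t\mapsto\int_Iu(t,y)\D y$ is strictly decreasing. The interval $[t_{n_1},t_{n_2}]$ contains one of the finitely many intervals $[i\ell^2/4,(i+1)\ell^2/4]\subset[0,T]$, so the decrement over it is $\gtrsim1$. For large $r_0$ the integral in~\eqref{eq:avg} is therefore $\gtrsim1/r$.
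\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $y\ge K$ we have $\sigma(y)\sqrt h\asymp K(y/K)^{1+\gamma}$ and $\sigma(y)\sqrt h\ge c_\sigma y$. In particular,
\begin{equation}\label{eq:neg}
\Xb_n\ge K\ \text{ and }\ \Delta_n\le-\sqrt h/c_\sigma\qquad\text{imply}\qquad\Xb_{n+1}\le0 .
\end{equation}

\emph{Step 1: upper bound.} Since $\Theta(K)\lesssim\sqrt h+1/K$, by Proposition~\ref{prop:upper}(ii) it remains to bound $\EE[(X^{h,R}_N-K)^+]$ for $R>K$. For $m\in(0,1]$ let $w(y):=\log^m(\E y/K)$ for $y\ge K$, and $w(y):=0$ otherwise. If $\Xb_n=y\ge K$, then $\Xb_{n+1}/K\lesssim(y/K)^{1+\gamma}(1+|\xi|)$ with $\xi=\Delta_n/\sqrt h$. With~\eqref{eq:neg} this gives
$$
\EE_n[w(\Xb_{n+1})]\le q\,w(y),\qquad q:=\EE\big[(C+|\xi|)^m\ind_{\{\xi>-1/c_\sigma\}}\big],
$$
where $C$ does not depend on $m$. Choose $m=m_2$ so small that $q<1$. For $\Xb_n<K$ we use $w(y)\le y/K$ on $[K,\infty)$ and~\eqref{eq:over}. Altogether,
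$$
\EE[w(\Xb_{n+1})]\le q\,\EE[w(\Xb_n)]+C_o\PP(\Xb_{n+1}\ge K).
$$
So $\EE[w(\Xb_N)]\lesssim h/K$ by Lemma~\ref{lem:tail}. As $y/w(y)$ is non-decreasing on $[K,\infty)$, we obtain $\EE[(X^{h,R}_N-K)^+]\lesssim hR/(Kw(R))$, as required.

\emph{Step 2: lower bound for $R\le K$.} By Lemma~\ref{lem:sqrt}, from now on it suffices to bound $\Ee(h,R)+\sqrt h$ from below. We may assume $R\ge r_0$, since otherwise $\Ee(h,R)\ge\EE[(X_T-r_0)^+]>0$. Let $\nu=\nu_R$. By Lemma~\ref{lem:u}(i) and Proposition~\ref{prop:upper}(iii) at $\nu\wedge N$,
$$
\Ee(h,R)\ge\EE\big[u(T-t_\nu,X_{t_\nu})\ind_{\{\nu\le N\}}\big]\ge\EE\big[u(T-t_\nu,R)\ind_{\{\nu\le N\}}\big]-C\sqrt h .
$$
By Lemmas~\ref{lem:pass} and~\ref{lem:u}(ii), the last expectation is at least a constant times
$$
\frac1R\int_0^{T/2}\big(R\wedge\tau^{-\frac1{2\gamma}}\big)\D\tau=\frac1R\int_0^R\Big(\frac T2\wedge x^{-2\gamma}\Big)\D x\gtrsim\Theta(R)\gtrsim\frac1K .
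$$

\emph{Step 3: the term $1/K$ for $R>K$.} Let $\nu=\nu_K$. Lemma~\ref{lem:pass} gives $\PP(\nu<N)\gtrsim1/K$. Since $\Phi(t,K)-\Phi(t,1)\ge\phi(0,2)>0$, Proposition~\ref{prop:upper}(iii) gives $\PP(\nu<N,\,X_{t_\nu}<1)\lesssim\sqrt h$.

Let $p:=\PP(\xi\le-1/c_\sigma)$, and choose $a>0$ with $\PP_1(\min_{[0,T]}X<a)\le p/2$. On $\{\nu<N,\,X_{t_\nu}\ge1\}$, by~\eqref{eq:neg} and comparison, the event $\{X^{h,R}_N=0,\,X_T\ge a\}$ has conditional probability at least $p/2$ given $\Ff_{t_\nu}$. Hence $\Ee(h,R)+\sqrt h\gtrsim1/K$. This also covers the term $\Theta(R)\le\Theta(K)\lesssim\sqrt h+1/K$.

\emph{Step 4: the last term.} We follow the doubly exponential paths of~\cite{HJK}. Let $B:=4C_o$. We may assume $R/K\ge B$, since otherwise the term is $O(h)$. Choose the integer $L\ge1$ such that the numbers $z_i:=(R/K)^{(1+\gamma)^{i-L}}$ satisfy $z_1\in[B,B^{1+\gamma})$. Then $(1+\gamma)^{L-1}\le\log(R/K)\le1/h$, so $L\le N/2$.

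By Lemma~\ref{lem:pass} and~\eqref{eq:over2}, with probability $\gtrsim h/K$ we have $\nu_K=N-L$ and $\Xb_{N-L}/K\in[1,2C_o]$. Given $\Xb_n/K=y\ge1$, the variable $\Xb_{n+1}/K$ is Gaussian with mean $y$ and standard deviation $\asymp y^{1+\gamma}$. So it moves from $[1,2C_o]$ to $[z_1/2,z_1)$, and from $[z_i/2,z_i)$ to $[z_{i+1}/2,z_{i+1})$, with probability at least a constant $q_1\in(0,1)$. Such a path stays in $(0,R)$, so
$$
\PP(X^{h,R}_N\ge R/2)\gtrsim\frac hKq_1^L\gtrsim\frac hK\log^{-m_1}(R/K),\qquad m_1:=\frac{\log(1/q_1)}{\log(1+\gamma)} .
$$
Finally $\Ee(h,R)\ge\EE[(X_N^{h,R}-K)^+]-\EE[(X_T-K)^+]$. The first expectation is at least $\frac R4\PP(X^{h,R}_N\ge R/2)$, and the second is at most $\EE[|X_T-Y^{(1)}_N|]\lesssim\sqrt h$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:clip}}
Part~(i) and the upper bound in~(ii) are contained in Proposition~\ref{prop:upper} and Lemma~\ref{lem:sqrt}.

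\begin{proof}[Proof of the lower bound in (ii)]
We show that each dyadic level up to a multiple of $K$ contributes an error of order~$h$.

\emph{Step 1.} For $r\ge2$ let $\sigma_r(x):=r^{-1-\gamma}\sigma(rx)$. Uniformly in $r$ and $x\ge\half$, we have $\sigma_r(x)\asymp x^{1+\gamma}$, $|\sigma_r'(x)|\lesssim x^\gamma$ and $|\sigma_r''(x)|\lesssim x^{\gamma-1}$. By the mean value theorem there is $B>1$, independent of~$r$, such that $\sigma_r'(b)\ge\sigma_r'(1)+1$ for some $b\in[1,B]$. Necessarily $b-1\gtrsim1$. For small $\ell$, cutting $[1,b]$ into equal parts gives an interval $I\subset[1,B]$ with
$$
\ell\le|I|\le2\ell,\qquad\int_I\sigma_r''(x)\D x\ge\ell/B .
$$
Choose $\st$ as in Lemma~\ref{lem:ell} with $k=2$, equal to $\sigma_r$ on $J:=[\frac34,B+1]$, and with $M$ independent of~$r$.

\emph{Step 2.} In this step $\Xt$ is observed on a grid of mesh $h'$, to which $t_n$ and $\Delta_n$ refer. Constants do not depend on $r$ or $\ell$, and $h'$ is below a threshold which depends on $\ell$ but not on~$r$. The variable $\Gamma:=\int_0^{h'}(t-h'/2)\D W_t$ is independent of $W_{h'}$ and has variance $h'^3/12$. Hence
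$$
v(z):=\EE_z\big[\Var(\Xt_{h'}\mid W_{h'})\big]\ge12h'^{-3}\big(\EE_z[\Xt_{h'}\Gamma]\big)^2 .
$$
It\^o's isometry, It\^o's formula and an integration by parts give
$$
\EE_z[\Xt_{h'}\Gamma]=\int_0^{h'}\Big(t-\frac{h'}2\Big)\EE_z[\st(\Xt_t)]\D t=\int_0^{h'}\frac{t(h'-t)}4\EE_z\big[(\st^2\st'')(\Xt_t)\big]\D t .
$$
The semigroup of $\Xt$ is symmetric with respect to $\st(z)^{-2}\D z$. Also $\int|\PP_z(\Xt_t\in I)-\ind_I(z)|\D z\lesssim\sqrt t$ by Chebyshev's inequality. Therefore
$$
\int_I\EE_z\big[(\st^2\st'')(\Xt_t)\big]\frac{\D z}{\st(z)^2}=\int_\RR\PP_z(\Xt_t\in I)\st''(z)\D z\ge\frac\ell B-C\sqrt t .
$$
It follows that $\int_I|\EE_z[\Xt_{h'}\Gamma]|\D z\gtrsim\ell h'^3$. By the Cauchy--Schwarz inequality, $\int_Iv\gtrsim\ell h'^3$.

Now start $\Xt$ from $x\in I$, and let $L:=\lceil\ell^2/h'\rceil$ and $\Gg:=\sigma(\Delta_0,\dots,\Delta_{L-1})$. Decompose $\Xt_{t_L}-\EE[\Xt_{t_L}\mid\Gg]$ into $(\Ff_{t_n})$-martingale differences. Since $\Xt$ is a martingale, the difference over $[t_n,t_{n+1}]$ is $\Xt_{t_{n+1}}$ minus a variable measurable with respect to $\Ff_{t_n}\vee\sigma(\Delta_n)$. Using Lemma~\ref{lem:ell}(i) for $t_n\in[\ell^2/2,\ell^2]$, we get
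$$
\EE\big[\Var(\Xt_{t_L}\mid\Gg)\big]\ge\sum_{n<L}\EE[v(\Xt_{t_n})]\gtrsim\ell^2h'^2 .
$$
Let $e$ be the difference of two copies of $\Xt_{t_L}$ that are conditionally independent given~$\Gg$. Then $\|e\|_{L^2}\gtrsim\ell h'$. The Milstein scheme is $\Gg$-measurable, so $\|e\|_{L^4}\lesssim\ell h'$ by Lemma~\ref{lem:ell}(ii). The Paley--Zygmund inequality gives $\PP(|e|\ge2c\ell h')\ge4c_1$ for some $c,c_1>0$. By the triangle inequality, $\PP(|\Xt_{t_L}-\zeta|\ge c\ell h')\ge2c_1$ for every $\Gg$-measurable~$\zeta$. Fix $\ell\le\sqrt T/2$ so small that $\Xt$ leaves $J$ by time $2\ell^2$ with probability at most~$c_1$. Then
\begin{equation}\label{eq:local}
\PP_x\big(|\Xt_{t_L}-\zeta|\ge c\ell h',\ \Xt_t\in J\text{ for all }t\le t_L\big)\ge c_1 .
\end{equation}

\emph{Step 3.} Let $2\le r\le\kappa K$, with $\kappa$ so small that Step~2 applies to $h':=hr^{2\gamma}$. Put $S:=T-Lh\ge T/2$. The process $r^{-1}X_{S+r^{-2\gamma}t}$ solves the equation with coefficient $\sigma_r$, driven by $r^\gamma(W_{S+r^{-2\gamma}t}-W_S)$, and the grid is mapped to one of mesh~$h'$. Given $\Ff_S$, any $\psi=\psi(W_{t_1},\dots,W_{t_N})$ is a function of the last $L$ increments. By Lemma~\ref{lem:u}(iii), $\PP(X_S\in rI)\gtrsim r^{-1-2\gamma}$. Applying~\eqref{eq:local} conditionally on $\Ff_S$, with $\zeta=\psi/r$, gives
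$$
\EE\big[|X_T-\psi|\ind_{\{X_T\in rJ\}}\big]\gtrsim r^{-1-2\gamma}\,rh'=h .
$$
The number of dyadic $r$ in $[2,\kappa K]$ is of order $\log(1/h)$, and the intervals $rJ$ have bounded overlap. Summing over $r$ completes the proof.
\end{proof}

\begin{proof}[Proof of (iii)]
Let $h_i$ be the step in block $i$, for $0\le i\le i^*$. Then $\frac34T_i/N_i\le h_i\le T_i/N_i\le2^{-i^2}T/N$. Since $N_i\le2^{2i+1}N_{i+1}$, the steps decrease. So each block starts below its own clipping level, and Lemma~\ref{lem:tail} and~\eqref{eq:super} apply within it.

Let $p:=1+2\gamma(1-\eta)<1+2\gamma$, and write $Y(t)$ for the scheme at a grid time~$t$. By Lemma~\ref{lem:tail}, a block started from $y_0$ satisfies $\EE[(1+Y(t))^p]\le C_1(1+y_0)^p$ at all its grid times. Hence $\EE[(1+Y(t))^p]\lesssim C_1^i$ throughout block~$i$.

In block $i$, for $y\le h_i^{-1/(2\gamma)}$, we have $1+(T-t)g(y)^2\gtrsim(T-t+h_i)g(y)^2$. Lemma~\ref{lem:Phi}(i) then gives
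$$
\phi(t,y)\eps(y)\lesssim\frac{h_i(1+y)^p}{(T-t+h_i)^{\eta}},\qquad
\phi(t,y)\,y\,\delta(y)^4\lesssim\frac{h_i^2(1+y)^p}{(T-t+h_i)^{1+\eta}} .
$$
Sum~\eqref{eq:super} over the block, and use~\eqref{eq:Vprop} at its two ends. Since $T-t+h_i\ge T_{i+1}$ throughout the block, the quantity $\EE[|\Phi(t,X_t)-\Phi(t,Y(t))|]$ increases across it by at most $CC_1^ih_iT_{i+1}^{-\eta}$. As $\eta\le\frac14$,
$$
\EE\big[|\widehat Y_N-X_T|\big]\lesssim\frac1N\sum_{i\ge0}C_1^i\,2^{-i^2+(i+1)^2/2}\lesssim\frac1N .\qedhere
$$
\end{proof}

\begin{thebibliography}{99}
\bibitem{Alf} A.~Alfonsi, \emph{Strong order one convergence of a drift implicit Euler scheme: application to the CIR process}, Statist. Probab. Lett., 83 (2013).
\bibitem{BIK} W.-J.~Beyn, E.~Isaak and R.~Kruse, \emph{Stochastic C-stability and B-consistency of explicit and implicit Euler-type schemes}, J. Sci. Comput., 67 (2016).
\bibitem{CJM} J.-F.~Chassagneux, A.~Jacquier and I.~Mihaylov, \emph{An explicit Euler scheme with strong rate of convergence for financial SDEs with non-Lipschitz coefficients}, SIAM J. Financial Math., 7 (2016).
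\bibitem{CC} J.~M.~C.~Clark and R.~J.~Cameron, \emph{The maximum rate of convergence of discrete approximations for stochastic differential equations}, in Stochastic Differential Systems, Springer, 1980.
\bibitem{CH} A.~M.~G.~Cox and D.~G.~Hobson, \emph{Local martingales, bubbles and option prices}, Finance Stoch., 9 (2005).
\bibitem{DS} F.~Delbaen and H.~Shirakawa, \emph{No arbitrage condition for positive diffusion price processes}, Asia-Pacific Financial Markets, 9 (2002).
\bibitem{Ebe} A.~Eberle, \emph{Reflection couplings and contraction rates for diffusions}, Probab. Theory Related Fields, 166 (2016).
\bibitem{ELST} E.~Ekstr\"om, P.~L\"otstedt, L.~von Sydow and J.~Tysk, \emph{Numerical option pricing in the presence of bubbles}, Quant. Finance, 11 (2011).
\bibitem{Gei} S.~Geiss, \emph{Quantitative approximation of certain stochastic integrals}, Stoch. Stoch. Rep., 73 (2002).
\bibitem{GR} I.~Gy\"ongy and M.~R\'asonyi, \emph{A note on Euler approximations for SDEs with H\"older continuous diffusion coefficients}, Stochastic Process. Appl., 121 (2011).
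\bibitem{HHM} M.~Hefter, A.~Herzwurm and T.~M\"uller-Gronbach, \emph{Lower error bounds for strong approximation of scalar SDEs with non-Lipschitzian coefficients}, Ann. Appl. Probab., 29 (2019); arXiv:1710.08707.
\bibitem{HHX} X.~Hu, Y.~Hu and A.~Xiao, \emph{An explicit domain-preserving projection scheme for scalar stochastic differential equations}, arXiv:2611.23522, 2026.
\bibitem{HJK} M.~Hutzenthaler, A.~Jentzen and P.~E.~Kloeden, \emph{Strong and weak divergence in finite time of Euler's method for stochastic differential equations with non-globally Lipschitz continuous coefficients}, Proc. R. Soc. A, 467 (2011).
\bibitem{IM} K.~It\^o and H.~P.~McKean, \emph{Diffusion Processes and their Sample Paths}, Springer, 1965.
\bibitem{Jac} A.~Jacquier, \emph{Strong rate for one-dimensional driftless continuous strict local martingales}, arXiv:2610.39896, 2026.
\bibitem{LeG} J.-F.~Le Gall, \emph{Applications du temps local aux \'equations diff\'erentielles stochastiques unidimensionnelles}, in S\'eminaire de Probabilit\'es XVII, Springer, 1983.
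\bibitem{LM} V.~Lemaire and S.~Menozzi, \emph{On some non asymptotic bounds for the Euler scheme}, Electron. J. Probab., 15 (2010); arXiv:1001.1347.
\bibitem{Loy} R.~M.~Loynes, \emph{The stability of a queue with non-independent inter-arrival and service times}, Proc. Cambridge Philos. Soc., 58 (1962).
\bibitem{Mao} X.~Mao, \emph{Convergence rates of the truncated Euler--Maruyama method for stochastic differential equations}, J. Comput. Appl. Math., 296 (2016).
\bibitem{MY} T.~M\"uller-Gronbach and L.~Yaroslavtseva, \emph{Sharp lower error bounds for strong approximation of SDEs with discontinuous drift coefficient by coupling of noise}, Ann. Appl. Probab., 33 (2023).
\bibitem{NS} A.~Neuenkirch and L.~Szpruch, \emph{First order strong approximations of scalar SDEs defined in a domain}, Numer. Math., 128 (2014).
\bibitem{Sab} S.~Sabanis, \emph{Euler approximations with varying coefficients: the case of superlinearly growing diffusion coefficients}, Ann. Appl. Probab., 26 (2016).
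\bibitem{SY} Q.~Song and P.~Yang, \emph{Approximating functionals of local martingales under lack of uniqueness of the Black--Scholes PDE solution}, Quant. Finance, 15 (2015).
\end{thebibliography}
\end{document}
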